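\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{On hook products and the critical group of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sylow $2$-subgroup of the critical group of the
$n$-cube for every $n$, and more generally the critical group of every
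Hamming graph. A family of homomorphisms with hook product coefficients
splits the Laplacian into pieces whose elementary divisors can be
written down. As an application we prove a conjecture of Gao, Marx-Kuo,
McDonald and Yuen on cubes whose dimension is a power of two.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{critical group} $K(\Gamma)$ of a connected graph $\Gamma$,
also called its sandpile group, is the torsion part of the cokernel of
its Laplacian. Its order is the number of spanning trees of $\Gamma$,
and so is given by the eigenvalues of the Laplacian. Its structure
depends also on how the eigenlattices are glued together, and can be
hard to find even for very symmetric graphs.

The standard example is the $n$-cube $Q_n$. In 2003 Bai \cite{bai}
found the Sylow $p$-subgroup of $K(Q_n)$ for all odd $p$. He also proved
two conjectures of Reiner: the Sylow $2$-subgroup has $2^{n-1}-1$ cyclic
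factors, and for $n\ge2$ exactly $2^{n-2}-2^{\lfloor (n-2)/2\rfloor}$ of
them have order $2$. He left open the structure of this subgroup.
Chandler, Sin and Xiang \cite{csx} later solved the analogous problem
for the adjacency matrix. For the Laplacian, the strongest result we
know of is that of Gao, Marx-Kuo, McDonald and Yuen \cite{gmmy}, who
found the largest $n-1$ cyclic factors. The situation for the Hamming
graph $H(n,q)$ is similar: the Sylow $p$-subgroup is known when
$p\nmid q$ \cite{jnr,dj}, by methods that do not reach the primes
dividing $q$.

In this paper we find all the cyclic factors, for all $n$, $q$ and $p$
(Theorem~\ref{thm:main}). Their multiplicities are numbers of walks on
a simple directed graph. Their orders are read off from valuations of
hook--content products, and Proposition~\ref{prop:greedy} evaluates
these by a greedy rule. We deduce the asymptotic number of factors
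$\Z/2^e$ in $K(Q_n)$ for each fixed $e$ (Corollary~\ref{cor:count}). We
also prove the formula for $\Syl_2K(Q_{2^r})$ conjectured in \cite{gmmy}
(Theorem~\ref{thm:double}).

One step uses a construction from diagram algebras. Green, Martin and Parker
\cite{gmp}, following \cite{gl,cgm}, construct homomorphisms between
cell modules of the symplectic blob algebra as sums of diagrams weighted
by \emph{hook products}. They show by `nipping' arcs that such a sum is
annihilated by the generators when a certain quantum integer vanishes,
and they reach higher ranks by adding propagating lines. The Laplacian
of $Q_n$ commutes with a Temperley--Lieb algebra, so the same
construction is available to us, with the vanishing quantum integer
replaced by a power of $p$. It gives a family of isomorphisms
(Theorem~\ref{thm:hom}), and these lead to a splitting of the Laplacian
over the $p$-adic integers. Each summand is a tensor product of only two
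symmetric powers. On such a summand the Laplacian reduces to a Toeplitz
matrix, whose minors are controlled by Schur functions.

Section~\ref{sect:review} fixes notation, and
Section~\ref{sect:bases} puts the Laplacian in a convenient form.
Section~\ref{sect:organ} collects the facts on tilting modules that we
quote. The homomorphisms and the splitting are in
Section~\ref{sect:homs}, and the critical group is computed in
Section~\ref{sect:crit}. Two calculations are deferred to
Appendix~\ref{app}.

\section{Review of Hamming graphs and tensor space}\label{sect:review}

\subsection{Notation}\label{ss:notation}
Fix a prime $p$ and an integer $q\ge2$. Let $R=\Z_p$ be the ring of
$p$-adic integers and $v$ its valuation, with $v(0)=\infty$.

To each positive integer $u$ we attach integers $r,\ell,d,w,a$ as
follows. Let $\ell=p^r$ be the largest power of $p$ not exceeding $u$,
and write
\[
u=w+a,\qquad w=d\ell,\qquad 1\le d\le p-1,\qquad 0\le a<\ell .
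\]
For $p=2$ we always have $w=\ell$.

\subsection{Definition}
The \emph{Hamming graph} $H(n,q)$ is the Cartesian product of $n$ copies
of the complete graph on $q$ vertices. Thus $Q_n=H(n,2)$. The cokernel
of its Laplacian over $R$ is $R\oplus\Syl_pK(H(n,q))$.

\subsection{Diagrams and Weyl modules}
In this subsection the ground ring is $R$ or $\F_p$. Let $G$ be the
group scheme $SL_2$, and $V$ its natural module, with basis $x,y$ of
weights $1,-1$. Words of length $m$ in $x,y$ form a basis of
$V^{\otimes m}$. The operator $U^{(k)}$ changes $k$ letters $x$ of a
word into $y$, in all possible ways, and we put $U=U^{(1)}$. These
operators are the divided powers of a Chevalley generator, so they
commute with $G$-homomorphisms. The operator $N$ multiplies a word by
its number of letters $y$. On a vector of weight $\lambda$ in
$V^{\otimes m}$ it is therefore the scalar $(m-\lambda)/2$.

Define $G$-homomorphisms $\cup$ and $\cap$ by
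\[
\cup(1)=xy-yx,\qquad \cap(yx)=1,\quad \cap(xy)=-1,\quad
\cap(xx)=\cap(yy)=0 .
\]
We write $\cup_i$ and $\cap_i$ when they act in positions $i,i+1$. They
satisfy the zig-zag relations, and $\cap\cup=-2$. So Temperley--Lieb
diagrams act on tensor powers of $V$, with a closed loop equal to $-2$.

The \emph{Weyl module} $\Delta(m)$ is the common kernel of the $\cap_i$
in $V^{\otimes m}$, that is, the module of symmetric tensors. It has
basis $s_0,\dots,s_m$, where $s_k$ is the sum of the words with $k$
letters $y$. We put $s_k=0$ for $k>m$. The \emph{dual Weyl module}
$\nabla(m)$ is the quotient of $V^{\otimes m}$ by the images of the
$\cup_i$. Both have character $[m+1]$, where
$[k]=(t^k-t^{-k})/(t-t^{-1})$.

\section{Good bases for the Laplacian}\label{sect:bases}

\subsection{The Laplacian on tensor space}
We work over $R$, and put
\[
L=U+qN .
\]
This acts on $V^{\otimes m}$ and on its submodules. On a tensor product
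it acts as $L\otimes1+1\otimes L$.

\begin{lem}\label{lem:lap}
The Laplacian of $H(n,q)$ is similar over $R$ to the direct sum, over
$0\le m\le n$, of $\binom nm(q-2)^{n-m}$ copies of the operator
$L+q(n-m)$ on $V^{\otimes m}$. (Here $0^0=1$.)
\end{lem}

\begin{proof}
First let $n=1$, and let $\delta_0,\dots,\delta_{q-1}$ be the vertices.
Put $x=\delta_0$ and $y=q\delta_0-\sum_i\delta_i$. Then $x$, $y$ and the
$\delta_i-\delta_0$ for $1\le i\le q-2$ form a basis. The Laplacian
sends $x$ to $y$, and multiplies each of the other basis vectors by $q$.
So it is the direct sum of $L$ on $V$ and $q-2$ copies of the scalar
$q$. The Laplacian of a Cartesian product is the sum of the Laplacians
of the factors acting on the tensor product, and the lemma follows on
expanding.
\end{proof}

\subsection{Divided powers}
For an operator $\Lambda$ on a free $R$-module, define
\[
B_k(\Lambda)=\frac{\Lambda(\Lambda-q)\cdots(\Lambda-(k-1)q)}{k!},
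\]
in the first instance over $\mathbb{Q}_p$. For an integer $c$ we have
$B_k(cq)=q^k\binom ck$. The usual binomial identities give, for
commuting $\Lambda$ and $\Lambda'$,
\begin{align}
B_k(\Lambda+\Lambda')&=\sum_{i=0}^kB_i(\Lambda)B_{k-i}(\Lambda'),
\label{eq:vdm}\\
B_k(\Lambda)B_j(\Lambda-kq)&=\binom{k+j}{j}B_{k+j}(\Lambda),
\label{eq:prod}\\
B_k(-\Lambda)&=(-1)^kB_k(\Lambda+(k-1)q).\label{eq:neg}
\end{align}
On $\Delta(m)$ we have $Ls_k=(k+1)s_{k+1}+kq\,s_k$. Hence
\[
B_k(L)s_0=s_k,\qquad B_i(L-jq)s_j=\binom{i+j}{j}s_{i+j}.
\]
By \eqref{eq:vdm} and \eqref{eq:neg}, all the operators
$B_k(\pm(L+cq))$ with $c\in\Z$ preserve $\Delta(m)$.

\section{Organisational tools: tilting modules and walks}
\label{sect:organ}

\subsection{Tilting modules}
A finite dimensional $G$-module over $\F_p$ is \emph{tilting} if it has
both a filtration by Weyl modules and a filtration by dual Weyl modules.
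We use the following standard facts; see \cite{donkin} and
\cite[II.4 and II.E]{jantzen}.

\begin{enumerate}
\item[(T1)] A tensor product of Weyl modules has a filtration by Weyl
modules, and likewise for dual Weyl modules. The class of tilting
modules contains $V$ and is closed under direct sums, direct summands
and tensor products.
\item[(T2)] For each $m\ge0$ there is a unique indecomposable tilting
module $T(m)$ of highest weight $m$, and it is a summand of every
tilting module of highest weight $m$. Tilting modules with the same
character are isomorphic, and $\Ext^1_G$ vanishes between tilting
modules.
\item[(T3)] We have $T(k)=\Delta(k)$ for $k<p$. For $\ell=p^r$ and
$k\ge0$ we have $T(\ell-1+\ell k)\cong T(\ell-1)\otimes T(k)^{F^r}$,
where $F$ is the Frobenius twist.
\item[(T4)] Two $G$-modules, free of finite rank over $R$, whose
reductions modulo $p$ are tilting with the same character are
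isomorphic. (By the vanishing of $\Ext^1_G$, an isomorphism of the
reductions lifts.)
\end{enumerate}

\subsection{A directed graph}
With the notation of \S\ref{ss:notation}, put
\[
X_u=\Delta(w-1)\otimes\Delta(a)\subseteq V^{\otimes(u-1)} .
\]

\begin{defn}\label{def:walks}
Form a directed graph on the positive integers, with the following
arrows out of $u$:
\begin{enumerate}
\item[(i)] one arrow to $u+1$;
\item[(ii)] one arrow to $u-1$ if $0<a<\ell-1$, and two if $0<a=\ell-1$;
\item[(iii)] one arrow to $w-\ell$ if $a=\ell-1$ and $d>1$.
\end{enumerate}
Let $M(m,u)$ be the number of walks of length $m$ from $1$ to $u$.
\end{defn}

Note that $M(m,u)=0$ unless $m+1-u$ is even and non-negative, and that
$M(m,m+1)=1$. For $p=2$ the rule is short. One may always step up. The
number of ways to step down from $u$ is $0$ if $u$ is a power of $2$;
otherwise it is $2$ if $u+1$ is a power of $2$, and $1$ if not.

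\begin{lem}\label{lem:char}
We have $\ch V^{\otimes m}=\sum_uM(m,u)\ch X_u$.
\end{lem}

\begin{proof}
Since $X_1$ is trivial, it suffices to show that $[2]\ch X_u$ is the sum
of $\ch X_{u'}$ over the arrows $u\to u'$. We have
\[
[2]\ch X_u=[2][w][a+1]=[w][a+2]+[w][a].
\]
The last term is $\ch X_{u-1}$ if $a>0$, and is zero if $a=0$. If
$a<\ell-1$ then $[w][a+2]=\ch X_{u+1}$. If $a=\ell-1$ then
\[
[w][a+2]=[w+\ell]+[w-\ell]+[w][a].
\]
Here $[w+\ell]=\ch X_{u+1}$, while $[w-\ell]$ is $\ch X_{w-\ell}$ if
$d>1$ and zero if $d=1$.
\end{proof}

\section{A family of homomorphisms from hook products}\label{sect:homs}

\subsection{The homomorphisms}
Let $D$ be a Temperley--Lieb diagram with $m$ points on top (the output)
and $m$ below (the input). As in \cite{gmp}, number the top points
$1,\dots,m$ from left to right, and the bottom points $m+1,\dots,2m$
from right to left. A line joining $i$ to $i+2b+1$ has \emph{hook}
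$b+1$. The \emph{hook product} of $D$ is
\[
h(D)=m!\Big/\prod_{g\in D}\mathrm{hook}(g).
\]
When the $2m$ points are laid out in a row, the lines become nested
arcs. By the hook formula for forests, $h(D)$ counts the orderings of
the arcs in which each arc precedes those beneath it. So $h(D)$ is an
integer, and it is $1$ for the identity diagram. Put
\[
J_m=\sum_Dh(D)\,D .
\]

\begin{thm}\label{thm:hom}
Let $\ell$ be a power of $p$, let $m=\ell-1$, and let $0\le a\le m$.
Over $\F_p$, the element $\Phi=J_m\otimes1^{\otimes a}$, obtained by
adding $a$ propagating lines on the right of each diagram, induces an
isomorphism of $G$-modules
\[
\nabla(a)\otimes\Delta(m)\longrightarrow\Delta(m)\otimes\Delta(a).
\]
\end{thm}

We first record the annihilation property of $J_m$. It goes back to
\cite{gl} and \cite[\S5]{cgm}, and is proved by the nipping argument
used in \cite[\S4]{gmp}.

\begin{lem}\label{lem:hook}
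Let $m+1$ be a power of $p$. Over $\F_p$ we have $\cap_iJ_m=0$ and
$J_m\cup_i=0$ for $1\le i<m$, and $J_m$ is the identity on $\Delta(m)$.
Consequently the natural map $\Delta(m)\to\nabla(m)$ is an isomorphism,
both over $\F_p$ and over $R$.
\end{lem}

\begin{proof}
Composing with $\cap_i$ or $\cup_i$ joins two points with consecutive
numbers. By Lemma~\ref{lem:nip}, each coefficient of the result is a
multiple of some $\binom{m+1}{k}$ with $1\le k\le m$. These numbers are
divisible by $p$.

A diagram other than the identity joins two adjacent input points, and
so kills $\Delta(m)$. Hence $J_m$ is the identity on $\Delta(m)$. It
therefore induces a left inverse to $\Delta(m)\to\nabla(m)$ over $\F_p$.
The two modules have the same rank, so the last statement follows, using
Nakayama's lemma over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Restrict $\Phi$ to $V^{\otimes a}\otimes\Delta(m)$. Since $a\le m$, the
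first $a$ positions are among those on which $J_m$ acts. By
Lemma~\ref{lem:hook}, the restriction factors through
$\nabla(a)\otimes\Delta(m)$, and its values are symmetric in the first
$m$ positions. The last $a$ positions lie in the factor $\Delta(m)$ of
the input and are not touched by $J_m$. So the values are symmetric in
those positions too, and we have a homomorphism as stated.

The dimensions agree, so it remains to prove injectivity. Write
$\ell=p^r$, and let $\mathcal A$ be the subalgebra of the divided power
algebra with basis $U^{(0)},\dots,U^{(m)}$. It is the polynomial algebra
on $U^{(1)},U^{(p)},\dots,U^{(p^{r-1})}$ modulo their $p$th powers. So
it is local, with socle spanned by $U^{(m)}$. For $0\le j\le a$
consider the word
\[
g_j=y^{\,j}x^{\,a-j}\otimes x^{\,m}.
\]
We have $U^{(k)}g_j=y^jx^{a-j}\otimes s_k$ plus terms involving $s_i$
with $i<k$. Hence $\nabla(a)\otimes\Delta(m)$ is free over $\mathcal A$
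on the images of the $g_j$. Its socle over $\mathcal A$ is spanned by
the vectors $U^{(m)}g_j$, which have distinct weights. So it is enough
to show that $\Phi(U^{(m)}g_j)\ne0$ for each $j$.

The word $y^{m}\otimes y^jx^{a-j}$ has coefficient $1$ in $U^{(m)}g_j$.
A diagram other than the identity joins two adjacent output points, so
$y^m$ does not occur in any of its values. The same word therefore has
coefficient $1$ in $\Phi(U^{(m)}g_j)$.
\end{proof}

\begin{eg}
Take $\ell=4$, and let $E_i=\cup_i\cap_i$. Then
\[
J_3=1+6E_1+2E_2+3E_1E_2+3E_2E_1 .
\]
We find $E_2J_3=0$ and $E_1J_3=-8E_1-4E_1E_2$, which vanishes modulo
$2$.
\end{eg}

\subsection{Splitting the Laplacian}

\begin{thm}\label{thm:split}
Over $R$ there is an isomorphism of $G$-modules
\[
V^{\otimes m}\cong\bigoplus_uX_u^{\oplus M(m,u)} .
\]
It carries $L$ to the operator that acts on each copy of $X_u$ as
$L+q(m+1-u)/2$.
\end{thm}

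\begin{proof}
We claim that each $X_u$ is tilting modulo $p$. Work over $\F_p$. By
Theorem~\ref{thm:hom} and Lemma~\ref{lem:hook},
\[
\Delta(\ell-1)\otimes\Delta(a)\cong\nabla(a)\otimes\nabla(\ell-1).
\]
By (T1) this module is tilting. This proves the claim when $d=1$, and
shows that $T(\ell-1)=\Delta(\ell-1)$.

For general $d$, it now follows from (T3) that $T(w-1)$ has character
$[w]$, so that $T(w-1)=\Delta(w-1)$. By (T2) this is a summand of
$V^{\otimes(w-\ell)}\otimes\Delta(\ell-1)$. Thus $X_u$ is a summand of
the tilting module
$V^{\otimes(w-\ell)}\otimes\Delta(\ell-1)\otimes\Delta(a)$, which proves
the claim.

The isomorphism now comes from Lemma~\ref{lem:char} and (T4). It
commutes with $U$ and preserves weights. On a vector of weight
$\lambda$, the operator $N$ is $(m-\lambda)/2$ in $V^{\otimes m}$ and
$(u-1-\lambda)/2$ in $X_u$. This accounts for the shift.
\end{proof}

\begin{rem}
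That $X_u$ is tilting modulo $p$ can also be extracted from the general
theory of good filtrations, and we do not claim this fact as new. The
modules $X_u$ are usually decomposable. Their advantage over the
$T(u-1)$ is that the Laplacian can be computed on them.
\end{rem}

\section{The critical group}\label{sect:crit}

\subsection{The elementary divisors}
For a partition $\nu$ and an integer $z$, define the hook--content
product
\[
\eta_\nu(z)=q^{|\nu|}\prod_{(i,j)\in\nu}
\frac{z+i-j}{\mathrm{hook}_\nu(i,j)},
\]
where $(i,j)$ is the box in row $i$ and column $j$, and
$\mathrm{hook}_\nu(i,j)$ is its usual hook length.

\begin{defn}\label{def:C}
Let $u\ge1$ and $c\ge0$ be integers. Take $r,w,a$ as in
\S\ref{ss:notation}, and put $z=c+w-1$. Let $a'=a+1$ if $c>0$, and
$a'=a$ if $c=0$. Put $\mu_0=0$, and for $1\le k\le a'$ put
\[
\mu_k=\min\bigl\{\,v(\eta_\nu(z)) \;:\;
\nu=(\nu_1\ge\dots\ge\nu_k),\ \ |\nu_i-w|\le a+1-k
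\text{ for all }i\,\bigr\}.
\]
Define
\[
C(u,c)=\bigoplus_{k=1}^{w-1}\bigl(\Z/p^{v(k)}\bigr)^{a+1}
\ \oplus\ \bigoplus_{k=1}^{a'}\Z/p^{\,r+\mu_k-\mu_{k-1}} .
\]
\end{defn}

\begin{thm}\label{thm:main}
For all $n\ge1$, $q\ge2$ and primes $p$,
\[
\Syl_pK(H(n,q))\cong\bigoplus_{m=0}^n\ \bigoplus_u\
C\Bigl(u,\;n-m+\frac{m+1-u}2\Bigr)^{\binom nm(q-2)^{n-m}M(m,u)} .
\]
In particular, taking $p=q=2$,
\[
\Syl_2K(Q_n)\cong\bigoplus_uC\Bigl(u,\frac{n+1-u}2\Bigr)^{M(n,u)} .
\]
\end{thm}

By Theorem~\ref{thm:split}, what we need is the cokernel of $L+cq$ on
$X_u$. We find it in three steps. Throughout, $u$ and $c\ge0$ are fixed,
$z=c+w-1$, and
\[
\varepsilon_k=q^k\binom zk,\qquad
\mathsf T=(\varepsilon_{w+j-i})_{0\le i,j\le a}.
\]

\begin{lem}\label{lem:elim}
The cokernel of $L+cq$ on $X_u$ is isomorphic to
\[
\bigoplus_{k=1}^{w-1}(R/kR)^{a+1}\ \oplus\
\coker\bigl(w\,B_w(L+zq):\Delta(a)\to\Delta(a)\bigr).
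\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the operator $L+cq$ on $X_u$, and let $Y$ be the
operator $L+cq$ on $\Delta(a)$. Thus $\Lambda=L\otimes1+1\otimes Y$. For
$k\ge0$ define $\gamma_k:\Delta(a)\to X_u$ by
\[
\gamma_k(\xi)=B_k(\Lambda)(s_0\otimes\xi)
=\sum_{i=0}^ks_i\otimes B_{k-i}(Y)\xi ,
\]
where we have used \eqref{eq:vdm}. This formula is unitriangular, so
$(\gamma_0,\dots,\gamma_{w-1})$ is an isomorphism from
$\Delta(a)^{\oplus w}$ to $X_u$.

We have $\Lambda\gamma_k=(k+1)\gamma_{k+1}+kq\,\gamma_k$. By induction
on $k$, it follows that $\Lambda X_u$ is the sum of the images of
\[
\gamma_1,\quad2\gamma_2,\quad\dots,\quad(w-1)\gamma_{w-1},\quad
w\gamma_w .
\]
To deal with the last of these, note that $B_w(L)s_0=0$ in
$\Delta(w-1)$. Applying \eqref{eq:vdm} to
$L\otimes1=\Lambda-1\otimes Y$ gives
\[
\gamma_w=-\sum_{k=0}^{w-1}\gamma_k\circ B_{w-k}(-Y).
\]
For $1\le k<w$ we have $k<p\ell$, so $v(k)\le r=v(w)$ and $k$ divides
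$w$ in $R$. Hence, modulo the images of the $k\gamma_k$ with $1\le k<w$,
we may replace $w\gamma_w$ by $-\gamma_0\circ wB_w(-Y)$. Finally
$B_w(-Y)=\pm B_w(L+zq)$ by \eqref{eq:neg}.
\end{proof}

\begin{lem}\label{lem:toep}
With respect to suitable bases of its source and target, the map
$B_w(L+zq):\Delta(a)\to\Delta(a)$ has matrix $\mathsf T$.
\end{lem}

\begin{proof}
Put $s'_j=B_j(L+(z-w)q)s_0$ for $0\le j\le a$. By \eqref{eq:vdm}, this
is $s_j$ plus a combination of the $s_i$ with $i<j$. So the $s'_j$ form
a basis. By \eqref{eq:prod} and \eqref{eq:vdm},
\[
B_w(L+zq)s'_j=\binom{w+j}{j}B_{w+j}(L+zq)s_0
=\binom{w+j}{j}\sum_{i=0}^a\varepsilon_{w+j-i}\,s_i .
\]
Since $\ell$ divides $w$ and $j<\ell$, there is no carry when $w$ and
$j$ are added in base $p$. So $\binom{w+j}j$ is a unit, and we may
absorb it into $s'_j$.
\end{proof}

\begin{lem}\label{lem:minors}
The matrix $\mathsf T$ has rank $a'$. For $1\le k\le a'$, the least
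valuation of a $k\times k$ minor of $\mathsf T$ is $\mu_k$.
\end{lem}

\begin{proof}
Let $1\le k\le a+1$ and $b=a+1-k$. Reversing the order of the rows turns
$\mathsf T$ into the Hankel matrix $(\varepsilon_{w-a+i+j})$. By
Lemma~\ref{lem:hankel}, the ideal of its $k\times k$ minors is generated
by the determinants
\[
\det\bigl(\varepsilon_{w-a+(k-i)+(\lambda_j+k-j)}\bigr)_{1\le i,j\le k},
\qquad 2b\ge\lambda_1\ge\dots\ge\lambda_k\ge0 .
\]
Put $\nu_j=w-b+\lambda_j$, so that $\nu$ runs over the partitions in
Definition~\ref{def:C}. After the substitution $i\mapsto k+1-i$, the
determinant becomes $\pm\det(\varepsilon_{\nu_j-j+i})$.

Now $\varepsilon_k$ is the $k$th elementary symmetric function of $z$
variables all equal to $q$. By the dual Jacobi--Trudi identity,
$\det(\varepsilon_{\nu_j-j+i})$ is the value at these variables of the
Schur function of the conjugate of $\nu$. By the hook--content formula
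this value is $\eta_\nu(z)$; see \cite[I.3, (3.5) and Example 4]{mac}.

It remains to find the rank. We have $\eta_\nu(z)\neq0$ if and only if
$\nu_1\le z$. A permitted $\nu$ with this property exists if and only if
$w-b\le c+w-1$, that is, if and only if $b+c\ge1$. This is the condition
$k\le a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minors}, the non-zero elementary divisors of
$w\mathsf T$ have valuations $r+\mu_k-\mu_{k-1}$ for $1\le k\le a'$. By
Lemmas~\ref{lem:elim} and~\ref{lem:toep}, the torsion part of the
cokernel of $L+cq$ on $X_u$ is therefore $C(u,c)$. Now combine
Lemma~\ref{lem:lap} with Theorem~\ref{thm:split}.
\end{proof}

\subsection{A greedy rule}
There is no need to search through partitions to find $\mu_k$. The
following rule is a weighted form of Bhargava's $p$-orderings
\cite{bhargava}.

\begin{prop}\label{prop:greedy}
Let $1\le k\le a'$, and let $I$ be the set of integers $b$ with
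$w-a+k-1\le b\le w+a$. Choose $b_1,\dots,b_k\in I$ in turn, so that
$b_i$ minimises
\[
v\Bigl(q^b\binom{z+k-1}{b}\Bigr)+\sum_{j<i}v(b-b_j)
\]
over $b\in I$, and let $\alpha_i$ be the minimum. Then
\[
\mu_k=\sum_{i=1}^k\alpha_i-\sum_{j=1}^{k-1}j\,v\bigl(q(z+j)\bigr).
\]
\end{prop}

\begin{proof}
The map $\nu\mapsto S=\{\nu_i+k-i\}$ is a bijection from the partitions
in Definition~\ref{def:C} to the $k$-subsets of $I$. The product of the
hook lengths of $\nu$ is $\prod_{b\in S}b!\big/\prod_{b<b'}(b'-b)$.
Row $i$ of $\nu$ contributes $(z+i-1)(z+i-2)\cdots(z+i-\nu_i)$ to the
numerator of $\eta_\nu(z)$. Hence
\[
\eta_\nu(z)\prod_{j=1}^{k-1}\bigl(q(z+j)\bigr)^j
=\prod_{b\in S}q^b\binom{z+k-1}{b}
\prod_{\substack{b,b'\in S\\ b<b'}}(b'-b).
\]
By Vandermonde's formula, the right hand side is, up to sign, the
determinant of
\[
\Bigl(q^b\binom{z+k-1}{b}\prod_{j<i}(b-b_j)\Bigr)_{b\in S,\ 1\le i\le k}.
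\]
Every entry in column $i$ has valuation at least $\alpha_i$. So the
determinant has valuation at least $\sum_i\alpha_i$ for every $S$. As
$\mu_k$ is finite, so are the $\alpha_i$, and the $b_i$ are distinct.
For $S=\{b_1,\dots,b_k\}$ the matrix is triangular and the bound is
attained.
\end{proof}

\begin{eg}
Let $p=q=2$ and $n=10$. The data are as follows.
\[
\begin{array}{c|c|ccc|l|l}
u&M(10,u)&w&a&c&\mu_1,\mu_2,\dots&r+\mu_k-\mu_{k-1}\\ \hline
11&1&8&3&0&5,13,21&8,11,11\\
9&8&8&1&1&8,16&11,11\\
7&26&4&3&2&1,5,9,17&3,6,6,10\\
5&48&4&1&3&4,8&6,6\\
3&16&2&1&4&1,5&2,5
\end{array}
\]
For instance, take $u=11$ and $k=2$. The greedy rule allows $b_1=6$ and
$b_2=8$, with $\alpha_1=8$ and $\alpha_2=9$, so $\mu_2=17-v(16)=13$.

The first sum in Definition~\ref{def:C} contributes $240$ factors $\Z/2$
and $20$ factors $\Z/4$ in all. Writing $Z_e$ for $\Z/2^e$, we obtain
\[
\Syl_2K(Q_{10})\cong Z_1^{240}\oplus Z_2^{36}\oplus Z_3^{26}\oplus
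Z_5^{16}\oplus Z_6^{148}\oplus Z_8\oplus Z_{10}^{26}\oplus Z_{11}^{18}.
\]
There are $511$ factors, of which $240$ have order $2$, in agreement
with Bai's theorems. The order is $2^{1824}$, in agreement with the
matrix-tree theorem.
\end{eg}

\subsection{Two consequences for the cube}
In this subsection $p=q=2$.

\begin{cor}\label{cor:count}
Fix $e\ge1$. As $n\to\infty$, the number of factors $\Z/2^e$ in
$\Syl_2K(Q_n)$ is
\[
2^{n-e-1}+O\Bigl(\bigl(2\cos(\pi/2^{e+1})\bigr)^n\Bigr).
\]
\end{cor}

\begin{proof}
Suppose that $w\ge2^{e+1}$. The factors in the second sum defining
$C(u,c)$ have order at least $w$. The first sum has $w(a+1)/2^{e+1}$
factors $\Z/2^e$, and $w(a+1)$ is the rank of $X_u$. Since
$\sum_uM(n,u)\operatorname{rank}X_u=2^n$, it suffices to bound $M(n,u)$
by the error term for each $u<2^{e+1}$.

A walk never returns to a smaller value of $w$. So the adjacency matrix
of the graph on $\{1,\dots,2^{e+1}-1\}$ is block triangular, with one
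block for each $w\le2^e$. That block has the positive eigenvector
$\bigl(\sin\frac{(a+1)\pi}{2w}\bigr)_{0\le a<w}$, with eigenvalue
$2\cos(\pi/2w)$. These eigenvalues increase strictly with $w$, and the
bound follows.
\end{proof}

The next statement was conjectured in \cite{gmmy}.

\begin{thm}\label{thm:double}
Let $n=2^r$ with $r\ge1$. Then
\[
\Syl_2K(Q_n)\cong\bigl(\Syl_2K(Q_{n-1})\bigr)^2\oplus\Z/2^{\,n+r-1}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hook} we have $V^{\otimes(n-1)}=\Delta(n-1)\oplus W$,
where $W$ is the kernel of the map to $\nabla(n-1)$. The eigenvalues of
$N$ on $W$ lie between $1$ and $n-2$. We have $\Delta(n-1)=X_n$ and
$\Delta(n-1)\otimes V=X_{n+1}$. For $u=n+1$ and $c=0$ we find
$\mu_1=n-1$, so
\[
C(n+1,0)\cong C(n,0)^2\oplus\Z/2^{\,n+r-1}.
\]
It remains to show that the cokernel of $L$ on $W\otimes V$ is the sum
of two copies of its cokernel on $W$. From now on all operators act on
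$W$. On $(W\otimes x)\oplus(W\otimes y)$ the Laplacian has matrix
\[
\begin{pmatrix}L&0\\1&L+2\end{pmatrix}.
\]

Let $\sigma$ be the operator that multiplies each vertex of $Q_{n-1}$ by
its parity sign. It is induced by an element of $GL(V)$, so it preserves
$W$. So does $\tau=(1+\sigma)/2$, which is integral. The adjacency
operator $A=n-1-L$ anticommutes with $\sigma$. Hence
\[
\sigma(L+2)\sigma=2n-L=-U+2(n-N).
\]
Let $\pi_j$ be the projection onto the $j$-eigenspace of $N$. As
$v(n-j)=v(j)$ for $0<j<n$, we can choose units $\beta_j,\beta'_j$
recursively so that $\beta_j\beta'_j=(n-j)/j$ and
$\beta_{j+1}\beta'_j=-1$. Then
$(\sum\beta_j\pi_j)L(\sum\beta'_j\pi_j)=2n-L$. So $L+2$ and $L$ have
isomorphic cokernels.

We finish by clearing the entry $1$ with row and column operations. For
this it suffices to show that $1$ lies in the $R$-module
\[
\mathcal C=\{PL+(L+2)P' : P,P'\in\End_R(W)\}.
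\]
Modulo $\mathcal C$ we have $PA\equiv(n-1)P$ and $AP\equiv(n+1)P$ for
every $P$. Therefore
\[
n-1\equiv A=A\tau+\tau A\equiv2n\tau=n+n\sigma ,
\]
and so $1\equiv-n\sigma$. Thus it is enough to show that the scalar $n$
lies in
\[
\sigma\mathcal C=\{PL+(2n-L)P' : P,P'\in\End_R(W)\}.
\]
Modulo $\sigma\mathcal C$ we have
\begin{align*}
U\pi_{j-1}+2j\pi_j&=\pi_jL\equiv0,\\
U\pi_{j-1}+2(j-1)\pi_{j-1}&=L\pi_{j-1}\equiv2n\pi_{j-1}.
\end{align*}
Subtracting gives $2j\pi_j\equiv-2(n-j+1)\pi_{j-1}$. Now $\pi_0=0$, and
$v(n-j+1)=v(j-1)$ for $2\le j\le n$. By induction,
$2j\pi_j\in\sigma\mathcal C$ for $1\le j\le n-2$. For these $j$ we have
$v(2j)\le r$, so $n\pi_j\in\sigma\mathcal C$. Summing over $j$ completes
the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:greedy} give the
critical group of $H(n,q)$ in a number of steps polynomial in $n$, for
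fixed $q$, although the Laplacian has $q^n$ rows. The answer involves a
minimisation. Some optimisation of this kind is to be expected, since
the formula of \cite{gmmy} for the largest factor of $K(Q_n)$ already
involves the maximum of $k+v(k)$ over $k<n$.

Smith forms of specialised Jacobi--Trudi matrices were studied by
Stanley \cite{stanley}, over a polynomial ring in $z$ with rational
coefficients. There the hook lengths are units. Over $R$ they are not,
and this is why partitions other than the smallest rectangle enter
Definition~\ref{def:C}.

We have not treated Cartesian products of complete graphs of different
sizes, which are considered in \cite{jnr}. Their Laplacians do not in
general commute with the Temperley--Lieb algebra, so another splitting
would be needed.

\appendix
\section{Details of proofs of Lemmas \ref{lem:hook} and
\ref{lem:minors}}\label{app}

\subsection{The nipping calculation}
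Regard a diagram as a non-crossing matching of $2m$ points in a row. The
hook of an arc is then the number of arcs beneath it, itself included.
Let $\partial_i$ be the operation that joins the points $i$ and $i+1$,
replacing a closed loop by $-2$.

\begin{lem}\label{lem:nip}
For $1\le i<2m$, each coefficient of $\partial_iJ_m$ is an integer
multiple of $\binom{m+1}{k}$ for some $k$ with $1\le k\le m$.
\end{lem}

\begin{proof}
Fix a matching $E$ of the other $2m-2$ points, and let $D_0$ be $E$
together with the arc $(i,i+1)$. This diagram contributes $-2h(D_0)$ to
the coefficient of $E$. Each other contribution comes from
\emph{nipping} an arc of $E$ that borders the region containing the
points $i,i+1$: we cut that arc and attach the two cut ends to $i$ and
$i+1$.

The arcs bordering the region are the innermost arc $g$ passing over
$i,i+1$, if there is one, together with a row of arcs on the left and a
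row on the right. Let those on the left have hooks
$\kappa_1,\kappa_2,\dots$, reading outwards. Put
$A_j=\kappa_1+\dots+\kappa_j$, and let $A$ be the total. Let $B$ be the
corresponding total on the right.

Nipping the $j$th arc on the left replaces the hooks $\kappa_j$ and $1$
of $D_0$ by $A_{j-1}+1$ and $A_j+1$, and changes no other hook. So it
multiplies $h(D_0)$ by
\[
\frac{\kappa_j}{(A_{j-1}+1)(A_j+1)}=\frac1{A_{j-1}+1}-\frac1{A_j+1}.
\]
These ratios sum to $1-1/(A+1)$. Those on the right sum to $1-1/(B+1)$.
Apart from the contribution of $g$, the coefficient of $E$ is therefore
\begin{equation}\label{eq:coef}
-h(D_0)\Bigl(\frac1{A+1}+\frac1{B+1}\Bigr)
=-h(D_0)\,\frac{A+B+2}{(A+1)(B+1)} .
\end{equation}

If $g$ exists, nipping it replaces the hooks $A+B+2$ and $1$ by $A+1$
and $B+1$. Its contribution cancels \eqref{eq:coef}, and the coefficient
is zero. If $g$ does not exist then $A+B=m-1$, and $D_0$ consists of a
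matching $D'$ with $A$ arcs, the arc $(i,i+1)$, and a matching $D''$
with $B$ arcs, side by side. In this case
$h(D_0)=m!\,h(D')h(D'')/(A!\,B!)$, and \eqref{eq:coef} equals
$-\binom{m+1}{A+1}h(D')h(D'')$.
\end{proof}

\subsection{Minors of a Hankel matrix}
The following lemma is due to Gruson and Peskine; see \cite{conca}. We
include a proof valid over $\Z$.

\begin{lem}\label{lem:hankel}
Let $\phi_0,\phi_1,\dots$ be integers, let $1\le k\le a+1$, and put
$b=a+1-k$. The $k\times k$ minors of $(\phi_{i+j})_{0\le i,j\le a}$
generate the same ideal of $\Z$ as the determinants
\[
\det\bigl(\phi_{(k-i)+(\lambda_j+k-j)}\bigr)_{1\le i,j\le k},
\qquad 2b\ge\lambda_1\ge\dots\ge\lambda_k\ge0 .
\]
\end{lem}

\begin{proof}
Let $\phi$ be the linear functional on $\Z[t_1,\dots,t_k]$ that sends
$\prod_it_i^{n_i}$ to $\prod_i\phi_{n_i}$. For a symmetric polynomial
$f$ put
\[
\Psi(f)=\frac1{k!}\,\phi\Bigl(f\prod_{i<j}(t_i-t_j)^2\Bigr).
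\]
Let $S_\lambda$ denote the Schur polynomial in $t_1,\dots,t_k$. Writing
Schur polynomials as ratios of alternants and expanding, we get
\[
\Psi(S_\kappa S_\lambda)=
\det\bigl(\phi_{(\kappa_i+k-i)+(\lambda_j+k-j)}\bigr)_{1\le i,j\le k}.
\]
So the minors in the statement are, up to sign, the numbers
$\Psi(S_\kappa S_\lambda)$ with $\kappa_1,\lambda_1\le b$. The other
determinants are the $\Psi(S_\lambda)$ with $\lambda_1\le2b$.

Let $\mathcal P_b$ be the group of integral symmetric polynomials of
degree at most $b$ in each variable. It is spanned by the $S_\lambda$
with $\lambda_1\le b$. It is also spanned by the products of at most $b$
elementary symmetric polynomials. By the second description,
$\mathcal P_{2b}$ is spanned by the products of two elements of
$\mathcal P_b$. Hence both ideals equal $\Psi(\mathcal P_{2b})$.
\end{proof}

\end{document}
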